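# Exact steady states and reorientation of segregation stripes on a horizontally oscillating tray

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orientation of segregation stripes in a binary granular mixture on an oscillating tray is treated analytically, using the particle model in which its reorientation was found numerically. All collision-free steady states are determined. On large trays, stable stripes parallel to the oscillation exist for every friction coefficient up to close packing, whereas collision-free perpendicular stripes exist only below a smaller, sharp area fraction. For weak contacts and weak noise, we prove which pattern is selected from an arbitrary initial state. A square tray with a macroscopic stroke selects parallel stripes at every area fraction below close packing. A long tray shows a reorientation with closed-form thresholds, which can be driven by the friction or by the area fraction.

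---

Mixtures of grains on a horizontally oscillating tray usually segregate into stripes perpendicular to the oscillation, both in experiments [1] and in simulations [2,3]. Fujii, Awazu and Nishimori [4] found numerically that the stripes can also lie parallel to it. They observed this for strong tray friction and total area fractions up to about 0.55. Both orientations occur in simulations of driven colloids [5], and collision-free lanes have been simulated for disks under steady and periodic drives [6]. The available theories use continuum equations [3,7], a numerically measured effective force [3], or a kinetic approximation for the onset of lanes in steady counterflow [8]. To our knowledge, the final orientation has not been derived from the particle equations.

In this study, we derive it in a controlled limit, and we also obtain exact results at the parameter values of Ref. [4]. Three earlier ideas are used. Collision-free states of a periodic drive are absorbing [9] and can be viewed as configurations of hard shapes [10]. Extra exclusion between unlike particles causes demixing, as in the Widom–Rowlinson model [11]. Weak oscillating forces act through their time average [12].

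---

We use the model of Ref. [4]. Disks of type $s=L,S$, with mass $m_s$, diameter $D_s$ ($D_S\le D_L$) and friction coefficient $\mu_s$, move on a periodic $W_x\times W_y$ tray according to

$$m_i\ddot{\mathbf r}_i=\mathbf F_i-\mu_i(\dot{\mathbf r}_i-A\omega\sin\omega t\;\mathbf e_x). \tag{1}$$

The force $\mathbf F_i$ is the sum of

$$\mathbf f_{ij}=k\,(d_{ij}-|\mathbf r_{ij}|)\frac{\mathbf r_{ij}}{|\mathbf r_{ij}|}-\gamma_{ij}\dot{\mathbf r}_{ij} \tag{2}$$

over all $j$ with $|\mathbf r_{ij}|\le d_{ij}=(D_i+D_j)/2$. Here $\mathbf r_{ij}=\mathbf r_i-\mathbf r_j$, $k>0$ and $\gamma_{ij}=\gamma_{ji}\ge0$. There are $N=N_L+N_S$ particles, with area fractions $\rho_s=N_s\pi D_s^2/(4W_xW_y)$. We write

$$\rho=\rho_L+\rho_S,\qquad d=\frac{D_L+D_S}{2},\qquad \rho_{\rm cp}=\frac{\pi}{\sqrt{12}},\qquad \chi=1-\frac{\sqrt3}{2}.$$

An isolated particle settles into the oscillation $\xi_s(t)=-A\cos\theta_s\cos(\omega t-\theta_s)$, where $\tan\theta_s=\omega\tau_s$ and $\tau_s=m_s/\mu_s$. The relative displacement $\Delta(t)=\xi_L-\xi_S$ therefore sweeps the interval $[-\ell/2,\ell/2]$, with

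$$\ell=2A\,|\sin(\theta_L-\theta_S)|. \tag{3}$$

We call $\ell$ the stroke and assume $\ell>0$.

TABLE I. Parameters of Ref. [4] and the resulting stroke.

| $m_L,\ m_S$ | $D_L,\ D_S$ | $\mu_L=\mu_S$ | $A$ | $\omega/2\pi$ | $W_x=W_y$ | $\ell$ |
|---|---|---|---|---|---|---|
| 1, 0.025 g | 1, 0.5 cm | 1 g/s | 10 cm | 2 Hz | 40 cm | 18.54 cm |

Put $\mathbf q_i=\mathbf r_i-\xi_i\mathbf e_x$, $\mathbf u_i=\dot{\mathbf q}_i$ and $\mathbf Q_i=\mathbf q_i+\tau_i\mathbf u_i$. Equation (1) becomes

$$m_i\dot{\mathbf u}_i=-\mu_i\mathbf u_i+\mathbf F_i,\qquad \mu_i\dot{\mathbf Q}_i=\mathbf F_i . \tag{4}$$

Let $\mathcal Q$ be the set of configurations satisfying

$$\begin{aligned}&|\mathbf Q_i-\mathbf Q_j|\ge D_s&&\text{for like pairs of type }s,\\ &|\mathbf Q_i-\mathbf Q_j+\sigma\mathbf e_x|\ge d\quad\text{for all }|\sigma|\le\ell/2&&\text{for unlike pairs.}\end{aligned} \tag{5}$$

When $\mathcal Q$ has positive volume, $\mathsf P$ denotes the uniform distribution on it.

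---

To describe the pattern of $\mathbf Q\in\mathcal Q$, we divide the tray into $M$ columns of width $b=W_x/M\le\ell/4$. A line $y={\rm const}$ is called a row. The *shadow* $E_c^s$ is the set of $y$ for which the row meets the interior of an $s$-disk centered in column $c$. Its connected components are called *layers*.

By Eq. (5), unlike centers within $\ell/2$ of each other in $x$ are at least $d$ apart in $y$. Hence

$$E_c^L\cap E_{c'}^S=\emptyset\quad\text{if $c$ and $c'$ are equal or adjacent.} \tag{6}$$

The regions $\Omega_s=\bigcup_c(\text{column }c)\times E_c^s$ are therefore disjoint. We count the changes from $\Omega_L$ to $\Omega_S$ on one circuit of a line, ignoring empty stretches. Let $n_\parallel$ be the mean count over lines $x={\rm const}$, and $n_\perp$ the mean count over rows. The value of $n_\perp$ does not depend on $b$. One pair of parallel stripes has $(n_\parallel,n_\perp)=(1,0)$, and one pair of perpendicular stripes has $(0,1)$.

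The first result concerns Eq. (1) as it stands, for any $k$, $\gamma_{ij}$ and $\mu_s$.

**Theorem 1.**

(i) *Every solution without contacts after some time converges exponentially to a motion $\mathbf r_i=\mathbf Q_i+\xi_i(t)\mathbf e_x$ with constant $\mathbf Q\in\mathcal Q$. If the inequalities (5) are strict, this motion is Lyapunov stable, and all nearby solutions converge to nearby motions of the same kind.*

(ii) *Every $\mathbf Q\in\mathcal Q$ satisfies*

$$\rho+n_\perp\frac{\ell}{W_x}\le1,\qquad \frac{\rho}{\rho_{\rm cp}}\le\Big(1+\frac{D_L}{b}\Big)\Big[1-n_\perp\frac{\ell-4b}{W_x}-n_\parallel\frac{2\chi d}{W_y}\Big]. \tag{7}$$

(iii) *Let the tray grow with $W_y/W_x$, $\ell/W_x$ and $\rho_L,\rho_S>0$ fixed. Stable parallel stripes exist if $\rho<\rho_{\rm cp}$. A stable pattern of $n$ pairs of perpendicular stripes exists if $\rho<\rho_{\rm cp}(1-n\ell/W_x)$. Both thresholds are sharp among collision-free states. For the tray and diameters of Table I, stable parallel stripes exist whenever $\rho\le0.85$, whatever the friction and drive.*

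Parallel stripes are thus stable steady states throughout both diagrams of Ref. [4]. The narrower region reported there reflects which state is reached from a random start. Moreover, Table I and Eq. (7) give $\rho<0.537$ whenever $n_\perp\ge1$. The perpendicular stripes reported there for $\rho\ge0.6$ can therefore never become collision-free.

To decide which state is selected, we weaken the contacts and add a weak random force. With independent planar Brownian motions $\mathbf B_i$, let

$$m_i\,d\mathbf u_i=(-\mu_i\mathbf u_i+\varepsilon\mathbf F_i)\,dt+\sqrt{2\varepsilon\mu_iT}\,d\mathbf B_i. \tag{8}$$

The masses, the friction and the drive are unchanged.

**Theorem 2.** *Suppose that $\mathcal Q$ has positive volume. For every initial state and every set $B$ of configurations whose boundary has zero volume,*

$$\lim_{T\to0}\ \limsup_{\varepsilon\to0}\ \limsup_{t\to\infty}\ \Big|\frac1t\int_0^t{\rm Prob}[\mathbf q(t')\in B]\,dt'-\mathsf P(B)\Big|=0 .$$

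The events considered below are semialgebraic, so their boundaries have zero volume. Their $\mathsf P$-probabilities are therefore the limiting fractions of time that the mixture spends in each pattern.

**Theorem 3 (square tray).** *Take $D_L$ as the unit of length and let $W_x=W_y=W$. Fix $\ell/W>0$, $\delta>0$, and $\rho_L,\rho_S>0$ with $\rho<\rho_{\rm cp}$. There is a constant $K$ such that, for all large $W$, the following holds with $\mathsf P$-probability at least $1-e^{-W}$:*

- *At most $K$ disjoint bands parallel to the oscillation cover the tray, apart from rows of total height at most $K$.*
- *Each band meets particles of one type only.*
- *Every segment of length $\delta W$ along $x$ in a band meets a particle.*

This property is unaffected by the shifts $\xi_s(t)$, so it also holds for the true positions. In particular, an initial perpendicular pattern turns into a parallel one.

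On a long tray, the orientation is controlled by

$$R=\frac{\ell\,W_y}{2d\,W_x}. \tag{9}$$

**Theorem 4 (long tray).** *Fix $R>0$, put $\lambda=W_y/d$, and use $M=\lceil\lambda^2\rceil$ columns. Let first $W_x\to\infty$ at fixed area fractions, and then $\lambda\to\infty$.*

(i) *Dilute mixtures. Suppose that $\lambda\rho\to0$ and that the less numerous type has number fraction $\alpha\in(0,1/2]$. Then $(n_\parallel,n_\perp)$ converges in $\mathsf P$-probability as follows.*

| pattern | limit | condition |
|---|---|---|
| (a) island, no stripes | $(\sqrt{\alpha R},\sqrt{\alpha/R})$ | $4\alpha<R<1/(4\alpha)$ |
| (b) perpendicular stripes | $(0,1)$ | $R<\min\{1,4\alpha\}$ |
| (c) parallel stripes | $(1,0)$ | $R>\max\{1,1/(4\alpha)\}$ |

(ii) *Dense mixtures. Suppose that $\rho/\rho_{\rm cp}=1-(2\chi+o(1))/\lambda$ and $\min(\rho_L,\rho_S)/\rho\to\beta>0$. If $R>\chi\max\{1,1/(4\beta)\}$, then $(n_\parallel,n_\perp)\to(1,0)$ uniformly on $\mathcal Q$.*

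Two reorientations follow from this theorem.

The first is driven by friction. Take a dilute mixture with $\alpha\ge1/4$, $m_L>m_S$ and $\mu_L=\mu_S=\mu$. Then $\tan(\theta_L-\theta_S)=\omega\mu(m_L-m_S)/(\mu^2+\omega^2m_Lm_S)$, so $R=1$ is equivalent to

$$\mu^2-\omega(m_L-m_S)\mu\cot\psi+\omega^2m_Lm_S=0,\qquad \sin\psi=\frac{d\,W_x}{A\,W_y}. \tag{10}$$

When this equation has two positive roots, the stripes are parallel between them and perpendicular outside. Increasing the friction thus turns the stripes parallel, as in Ref. [4], and a further increase turns them back.

The second is driven by the area fraction. Take $D_L=2D_S$ and $N_S=2N_L$, so that $\alpha=\beta=1/3$. For $\chi<R<1$, the same tray and drive give perpendicular stripes in case (i) and parallel stripes in case (ii).

The density in case (ii) is attainable. Put $j=\lfloor W_x/D_L\rfloor-1$. Stack $r$ staggered lines of $j$ $L$-particles and $r$ staggered lines of $2j$ $S$-particles, with line spacing $\sqrt3D_s/2$. They satisfy Eq. (5) strictly for $W_y=(\sqrt3r+2\chi+1/r)d$. As $W_x\to\infty$, they give $\rho/\rho_{\rm cp}\to1-(2\chi+1/r)/\lambda$.

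We now give the proofs, beginning with the geometry of the steady states.

*Proof of Theorem 1.* Without contacts, Eq. (4) shows that $\mathbf Q_i$ is constant and $\mathbf u_i$ decays as $e^{-t/\tau_i}$. The limiting periodic motion has no overlaps, which is the condition (5).

Suppose that $\mathbf Q^0$ satisfies Eq. (5) with margin $\delta$, and that initially $|\mathbf q_i-\mathbf Q_i^0|+\tau_i|\mathbf u_i|<\delta/2$ for all $i$. The free solution stays within $\delta/2$ of $\mathbf Q_i^0$, so no contact occurs. This proves (i).

For (ii), consider a row with $n$ changes from $L$ to $S$. The disks cut disjoint chords from it, and $2n$ of the gaps lie between unlike chords. Each such gap has length at least $\ell/2$, since otherwise a shift allowed in Eq. (5) would produce an overlap. Integration over $y$ gives the first inequality.

Each of these gaps contains at least $\ell/(2b)-2$ whole columns whose shadows miss the row. Consequently,

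$$|\Omega_L|+|\Omega_S|\le W_xW_y-(\ell-4b)W_y\,n_\perp . \tag{11}$$

We next use Oler's inequality [13]. It states that a convex region of area $S$ and perimeter $P$ contains at most $2S/(\sqrt3D^2)+P/(2D)+1$ points with mutual distances at least $D$.

A layer of height $H$ that is not the whole circle has its centers in a $b\times(H-D_s)$ rectangle. The total area of its disks is therefore at most $\rho_{\rm cp}(b+D_s)(H-\chi D_s)$. For a layer that is the whole circle, the same inequality applied to many periods gives $\rho_{\rm cp}(b+D_s)W_y$.

A column with $n$ changes has at least $n$ layers of each type, and none is the whole circle if $n\ge1$. Summing over layers gives

$$\frac{\rho W_xW_y}{\rho_{\rm cp}}\le\Big(1+\frac{D_L}{b}\Big)\big(|\Omega_L|+|\Omega_S|-2\chi d\,W_xn_\parallel\big),\qquad \frac{\rho_sW_xW_y}{\rho_{\rm cp}}\le\Big(1+\frac{D_L}{b}\Big)|\Omega_s| . \tag{12}$$

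Equations (11) and (12) prove (ii).

For (iii), choosing $b$ of order $\sqrt{D_L\ell}$ in Eq. (7) gives $\rho/\rho_{\rm cp}\le1-n_\perp\ell/W_x+o(1)$. Conversely, fill the stripes with slightly dilated triangular lattices. Leave gaps wider than $d$ between parallel stripes, and wider than $\ell/2+d$ between perpendicular stripes. These configurations satisfy Eq. (5) strictly and reach every area fraction below the stated thresholds.

For Table I, use staggered lines of 39 $L$-particles or 79 $S$-particles, with line spacing $\sqrt3D_s/2$. The two blocks of centers have total height below $45.24\rho_L+44.67\rho_S$ cm. For $\rho\le0.85$ this is less than $38.46$ cm, while $W_y-2d=38.5$ cm is available. ∎

*Proof of Theorem 2.* Let $\theta=\omega t$ modulo $2\pi$, and write $\mathbf F=\mathbf F^0(\mathbf q,\theta)-\Gamma(\mathbf q,\theta)\mathbf u$. The vector $\mathbf F^0$ is bounded. The dashpot matrix $\Gamma$ is bounded, symmetric and nonnegative.

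By Girsanov's theorem, Eq. (8) has a solution that is unique in law. Itô's formula for $\sum_im_i|\mathbf u_i|^2$ gives $\limsup_{t\to\infty}E|\mathbf u|^2\le C\varepsilon$.

Fix $T$. Take any $\varepsilon_n\to0$ and any times $t_n$ so large that $\varepsilon_nt_n\to\infty$ and the mean of $E|\mathbf u|^2$ over $[0,t_n]$ is at most $2C\varepsilon_n$. Sample the process at a uniformly random time in $[0,t_n]$. By compactness, the law of $(\mathbf Q,\theta)$ converges along a subsequence, while $\mathbf u$ and $\mathbf q-\mathbf Q$ tend to zero in $L^2$. Let $\pi$ be the limiting law of $\mathbf Q$.

Since $\mu_i\,d\mathbf Q_i=\varepsilon\mathbf F_i\,dt+\sqrt{2\varepsilon\mu_iT}\,d\mathbf B_i$, every smooth $g$ and integer $j$ satisfy

$$\frac{d}{dt}E[g(\mathbf Q)e^{\mathrm ij\theta}]=\mathrm ij\omega E[ge^{\mathrm ij\theta}]+\varepsilon E\Big[e^{\mathrm ij\theta}\sum_i\frac{\mathbf F_i\cdot\nabla_ig+T\nabla_i^2g}{\mu_i}\Big]. \tag{13}$$

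The time average of the left side is $O(1/t_n)$. Taking $j\ne0$ shows that, in the limit, $\theta$ is uniform and independent of $\mathbf Q$.

Now take $j=0$ and divide by $\varepsilon_n$. The term $\Gamma\mathbf u$ vanishes in the limit. Along a further subsequence, the vector measures weighted by the bounded force $\mathbf F^0$ converge to $\mathbf v\pi$, with $\mathbf v$ bounded. Thus

$$\sum_i\mu_i^{-1}\nabla_i\cdot(T\nabla_i\pi-\mathbf v_i\pi)=0 \tag{14}$$

in the sense of distributions.

On the $2N$-dimensional torus, the Green function of $\sum_i\mu_i^{-1}\nabla_i^2$ has its gradient in $L^r$ for $r<2N/(2N-1)$. Convolving Eq. (14) with it shows that $\pi$ has a density in $L^r$. Repeated use of Young's inequality gives $\pi\in L^2$, and Eq. (14) then gives $\nabla\pi\in L^2$.

The force $\mathbf F^0$ is discontinuous only where a pair touches exactly or has coincident centers. This set has zero limiting probability. Hence $\mathbf v$ is the average of $\mathbf F^0(\mathbf Q,\theta)$ over $\theta$.

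The dashpot part of $\mathbf F^0$ is zero for like pairs. For unlike pairs it has the form $\dot\Delta\,\phi(\Delta)\mathbf e_x$ at fixed $\mathbf Q$, whose integral over a period is zero. It follows that $\mathbf v=-\nabla\mathcal H$, where

$$\mathcal H(\mathbf Q)=\frac k2\sum_{i<j}\Big\langle\big(d_{ij}-|\mathbf Q_i-\mathbf Q_j+(\xi_i-\xi_j)\mathbf e_x|\big)_+^2\Big\rangle_\theta \tag{15}$$

is a Lipschitz function.

Put $\pi=he^{-\mathcal H/T}$ in Eq. (14) and test the equation with $h$. This gives $\nabla h=0$. Every limit law is therefore proportional to $e^{-\mathcal H/T}$, and the probabilities of $B$ converge to its value on $B$. Finally, $\mathcal H\ge0$ vanishes exactly on $\mathcal Q$, so this law tends to $\mathsf P$ in total variation as $T\to0$. ∎

Theorem 3 requires hard-disk estimates accurate to the order of the perimeter, valid at every density. For one type of diameter $D$, let $Z_N(b,h)$ be $1/N!$ times the volume of nonoverlapping configurations with centers in a $b\times h$ rectangle. Put $\Xi(b,h)=\sum_Nz^NZ_N(b,h)$.

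The pressure $p(z)=\lim(bh)^{-1}\log\Xi$ exists, lies in $(0,z]$, and is increasing and convex in $\log z$ [14]. Given all other particles, a circle of radius $D$ contains no center with probability at least $e^{-\pi zD^2}$. The density is therefore at least $\kappa=ze^{-\pi zD^2}$. Ginibre's inequality ${\rm Var}\,N\ge\langle N\rangle/(1+\pi zD^2)$ [15] then makes $p$ strictly convex in $\log z$.

**Lemma 1.** (i) *For all $b,h$,*

$$e^{pbh}\le\Xi(b,h)\le\exp[\,p(b+D)(h+D)-\kappa Db\,].$$

(ii) *Let $n$ be a subgradient of $p$ with respect to $\log z$ at $z$. If $b$ and $h$ are of order $W$ and $N=nbh+O(W)$, then $z^NZ_N(b,h)\ge e^{pbh-O(W)}$.*

*Proof.* For the lower bound in (i), tile a large rectangle with copies of the given one and drop the exclusion between tiles.

For the upper bound, separate the copies by empty corridors of width $D$, so that the partition function factorizes. Then raise the activity in the corridors as $tz$, $0\le t\le1$. The $t$-derivative of $\log\Xi$ is $z$ times the integral, over the corridors, of the probability that a disk can be inserted. It is thus at least $\kappa$ times the corridor area, and that area is at least $Db$ per copy. Letting the number of copies grow proves (i).

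For (ii), call $N'$ optimal at activity $\zeta\in[z/2,2z]$ if it maximizes $\zeta^{N'}Z_{N'}$. Only $O(W^2)$ terms are nonzero, so an optimal term is at least $e^{p(\zeta)bh-O(W)}$. Comparison with the upper bound at activity $z$ gives

$$p(z)-p(\zeta)\ge\frac{N'}{bh}\log\frac z\zeta-O(1/W).$$

By strict convexity, for large $W$ the optimal numbers are below $N$ at $\zeta=z/2$ and above $N$ at $\zeta=2z$. By continuity, some $\zeta$ has optimal numbers $N^-\le N\le N^+$.

Stack two rectangles containing $N^-$ and $N^+$ disks, with a corridor of width $D$ between them. Slide a window of height $h$ from the first to the second in $O(W)$ steps of length at most $D$. Each step changes the number of enclosed centers by $O(W)$. At some position, this number $N'$ therefore lies in $[N,N+O(W)]$.

By (i), the two parts outside the window have combined weight at most $e^{p(\zeta)bh+O(W)}$. Summing over window positions and values of $N'$ gives

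$$e^{2p(\zeta)bh-O(W)}\le e^{p(\zeta)bh+O(W)}\max_{N\le N'\le N+O(W)}\zeta^{N'}Z_{N'} .$$

Since $Z_{j-1}\ge jZ_j/(bh)$, removing the excess disks costs only a factor $e^{-O(W)}$. Thus $\zeta^NZ_N\ge e^{p(\zeta)bh-O(W)}$. The inequality $p(\zeta)\ge p(z)+n\log(\zeta/z)$ completes the proof. ∎

*Proof of Theorem 3.* Let $n_s=4\rho_s/(\pi D_s^2)$, and let $z_s(p)$ be the activity at which type $s$ has pressure $p$. The function

$$G(p)=n_L\log z_L(p)+n_S\log z_S(p)-p$$

is concave and tends to $-\infty$ as $p\to0$.

Confining disks near the sites of a dilated triangular lattice gives $p\ge n'\log z_s-C(n')$ for every $n'$ below the close-packing number density. Since $\rho<\rho_{\rm cp}$, it follows that $G\to-\infty$ as $p\to\infty$ also.

Fix a maximizer $p$. There are then supergradients $v_s$ of $\log z_s(p)$ with $n_Lv_L+n_Sv_S=1$. Each $1/v_s$ is a subgradient as required in Lemma 1(ii).

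Give a set of configurations a weight equal to its volume times $\prod_sz_s^{N_s}/N_s!$. Confine the $s$-centers to a rectangle of length $W-1$ and height $n_sv_sW-d$. The two rectangles fit on the tray with lateral gaps $d$. Lemma 1(ii) therefore gives

$$\text{weight of }\mathcal Q\ \ge\ e^{pW^2-O(W)}. \tag{16}$$

For an upper bound, fix $M$ so that $b\le\min(\ell/4,\delta W/2)$. In this proof we take $0\le y<W$ and form the shadows on the real line. Equation (6) still holds. Let $m$ be the total number of layers, and let

$$w=\sum_c\big|[0,W]\setminus(E_c^L\cup E_c^S)\big|$$

be the total uncovered height. The heights of all layers sum to at most $M(W+1)-w$.

Put $c_0=\min_s\kappa_sD_s$ and $\eta=c_0/(8p)$. The centers in a layer of height $H$ span an interval of length $H-D_s$. Round its ends outward to the grid $\eta\mathbb Z$. The new length $h$ satisfies $h+D_s\le H+2\eta$.

Record the column, type and rounded interval of each layer. For large $W$, the number of possible lists with $m$ entries is at most

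$$[2M(W/\eta+2)^2]^m\le e^{c_0bm/4}.$$

If $m+w>K$, then $w\ge(K-m)_+$. Drop the exclusion between layers and apply Lemma 1(i) to each. Every list arising from such a configuration has weight at most

$$\exp\Big\{p(b+1)\big[M(W+1)-(K-m)_++2\eta m\big]-c_0bm\Big\}\le e^{pW^2+O(W)-pb(K-m)_+-c_0bm/2}.$$

Summing over lists and dividing by Eq. (16) gives

$$\mathsf P(m+w>K)\le2\exp[CW-c_1KW/M],\qquad c_1=\min(p,c_0/8), \tag{17}$$

with $C$ independent of $K$ and $W$. For a sufficiently large constant $K$, this is at most $e^{-W}$.

Suppose that $m+w\le K$. Discard the rows that are uncovered in some column, and those within $1/2$ of $y=0$ or $y=W$. Their total height is at most $K+1$.

By Eq. (6), each remaining row lies in the shadow of the same type in every column, and it meets no disk of the other type. These rows form at most $m$ bands. A segment of length $\delta W$ in such a row contains a whole column, so it meets a disk. Replacing $K$ by $K+1$ proves the theorem. ∎

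The long tray reduces to an isoperimetric problem, whose lattice analogue was treated by Bollobás and Leader [16].

**Lemma 2.** *Suppose that the area fractions of $\Omega_L$ and $\Omega_S$ tend to $\beta$ and $1-\beta$ in some order, with $0<\beta\le1/2$. Let*

$$J=\min\{1,\,R,\,2\sqrt{\beta R}\}$$

*be attained by only one of the three entries. If $n_\parallel+Rn_\perp\le J+o(1)$, then $(n_\parallel,n_\perp)$ tends to $(1,0)$, $(0,1)$ or $(\sqrt{\beta R},\sqrt{\beta/R})$, respectively.*

*Proof.* Pass to a subsequence along which $(n_\parallel,n_\perp)\to(X,Y)$. We may also assume that the fractions of lines $x={\rm const}$ and of rows that meet $\Omega_s$ have limits $x_s$ and $y_s$. A line meeting both regions has at least one change, so

$$X\ge x_L+x_S-1,\qquad Y\ge y_L+y_S-1.$$

A line $x={\rm const}$ missing $\Omega_L$ crosses a row missing $\Omega_S$ at a point outside both regions. Such points have vanishing area fraction. Hence $(1-x_L)(1-y_S)=0$, and likewise $(1-x_S)(1-y_L)=0$.

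Suppose that $X<1$ and $Y<1$. Then one of the $x_s$ is below 1, say $x_L$. This successively gives $y_S=1$, $y_L<1$ and $x_S=1$. Therefore $XY\ge x_Ly_L\ge\beta$, because $\Omega_L$ lies in the product of its two projections.

In every case, then, $X\ge1$, $Y\ge1$ or $XY\ge\beta$. On these three sets, $X+RY$ has the minima $1$, $R$ and $2\sqrt{\beta R}$, each attained only at the stated point. ∎

*Proof of Theorem 4.* In the stated order of limits, $D_L/b\to0$ first and then $b/\ell\to0$. Also $\ell/W_x=2R/\lambda$.

In case (ii), Eq. (7) gives $n_\parallel+(R/\chi)n_\perp\le1+o(1)$ on all of $\mathcal Q$. The second inequality in Eq. (12) shows that the area fractions of the disjoint regions $\Omega_s$ tend to $\beta$ and $1-\beta$. Lemma 2, with $R/\chi$ in place of $R$, proves (ii).

In case (i), let $\alpha_s=N_s/N$ and $J=\min\{1,R,2\sqrt{\alpha R}\}$. Let $\mathsf P_0$ be the distribution of independent uniform centers, so that $\mathsf P$ is $\mathsf P_0$ conditioned on $\mathcal Q$.

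Divide each column into $M$ cells of height $\eta=W_y/M=o(d)$. Let $C_s\subset\Omega_s$ be the union of the cells containing an $s$-center. A layer of height $H$ that is not the whole circle contributes at most $b(H-D_s+2\eta)$ to $|C_s|$. Counting layers as in Eq. (12) and using Eq. (11), we obtain

$$v:=1-\frac{|C_L|+|C_S|}{W_xW_y}\ \ge\ \frac{2-o(1)}{\lambda}\,(n_\parallel+Rn_\perp). \tag{18}$$

Put $\alpha'=|C_L|/(|C_L|+|C_S|)$. By Pinsker's inequality, a given pair $(C_L,C_S)$ has $\mathsf P_0$-probability at most

$$(1-v)^N\alpha'^{N_L}(1-\alpha')^{N_S}\le\alpha_L^{N_L}\alpha_S^{N_S}\,e^{-N[v+2(\alpha'-\alpha_L)^2]}. \tag{19}$$

For a lower bound on $\mathsf P_0(\mathcal Q)$, confine the two types to regions with area ratio $\alpha_L:\alpha_S$. Separate them by gaps $d$ in $y$ and $\ell/2+d$ in $x$, which enforces the exclusion between unlike particles.

According to which entry gives $J$, use parallel stripes, perpendicular stripes, or a rectangular island. The island has sides asymptotic to $\sqrt{\alpha R}\,W_x$ and $\sqrt{\alpha/R}\,W_y$, and it fits on the tray whenever it is the minimizer. In each case, the gaps occupy a fraction $(2J+o(1))/\lambda$ of the tray.

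Insert the particles one at a time. Earlier particles of the same type exclude at most a fraction $4\rho_s=o(1/\lambda)$ of the tray. Hence

$$\mathsf P_0(\mathcal Q)\ge\alpha_L^{N_L}\alpha_S^{N_S}\,e^{-N(2J+o(1))/\lambda}. \tag{20}$$

There are at most $3^{M^2}$ pairs $(C_L,C_S)$, and this number stays fixed as $W_x$ and $N$ tend to infinity. Equations (19) and (20) show that, with $\mathsf P$-probability tending to 1,

$$v+2(\alpha'-\alpha_L)^2\le\frac{2J+o(1)}{\lambda}.$$

The area fractions of $C_s$, and hence of $\Omega_s$, therefore tend to $\alpha_s$. Equation (18) gives $n_\parallel+Rn_\perp\le J+o(1)$. Lemma 2 proves (i), and comparing the three entries of $J$ gives the conditions in the table. ∎

---

We have determined the collision-free steady states of a granular mixture on an oscillating tray and proved which pattern is selected for weak contacts and weak noise. The mechanism is a competition for free area. In a dilute mixture, a pair of parallel interfaces wastes the area $2dW_x$, while a pair of perpendicular interfaces wastes $\ell W_y$. Near close packing, the first area shrinks to $2\chi dW_x$, and the stripes can turn.

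Theorem 1 holds at the parameters of Ref. [4]. The selection results hold in the ordered limits stated, with no explicit bound on how small $\varepsilon$ and $T$ must be. We have not derived the boundary observed in Ref. [4] for stiff, noise-free contacts. There, a higher area fraction favors perpendicular stripes, which is opposite to the direction found here. Theorem 1 shows that those stripes involve collisions that never cease, and Theorems 2 and 3 show that they give way to parallel stripes on a large square tray in the weak-contact limit. Locating that boundary as a function of the contact strength remains open.

---

[1] T. Mullin, Phys. Rev. Lett. **84**, 4741 (2000); P. M. Reis, T. Sykes and T. Mullin, Phys. Rev. E **74**, 051306 (2006).

[2] G. C. M. A. Ehrhardt, A. Stephenson and P. M. Reis, Phys. Rev. E **71**, 041301 (2005).

[3] M. Pica Ciamarra, A. Coniglio and M. Nicodemi, Phys. Rev. Lett. **94**, 188001 (2005); **97**, 038001 (2006).

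[4] M. Fujii, A. Awazu and H. Nishimori, arXiv:1112.2451.

[5] A. Wysocki and H. Löwen, Phys. Rev. E **79**, 041408 (2009).

[6] C. Reichhardt and C. J. O. Reichhardt, Soft Matter **14**, 490 (2018); arXiv:1812.04150. For rotating drives, see arXiv:2605.04322.

[7] C. M. Pooley and J. M. Yeomans, Phys. Rev. Lett. **93**, 118001 (2004).

[8] K. A. Bacik, B. S. Bacik and T. Rogers, Science **379**, 923 (2023).

[9] L. Corté, P. M. Chaikin, J. P. Gollub and D. J. Pine, Nat. Phys. **4**, 420 (2008).

[10] K. J. Schrenk and D. Frenkel, arXiv:1510.01280.

[11] B. Widom and J. S. Rowlinson, J. Chem. Phys. **52**, 1670 (1970); D. Ruelle, Phys. Rev. Lett. **27**, 1040 (1971); J. L. Lebowitz and E. H. Lieb, Phys. Lett. A **39**, 98 (1972).

[12] R. Z. Khasminskii, Theory Probab. Appl. **8**, 1 (1963); M. Tagliazucchi, E. A. Weiss and I. Szleifer, Proc. Natl. Acad. Sci. USA **111**, 9751 (2014).

[13] N. Oler, Acta Math. **105**, 19 (1961).

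[14] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969), Chap. 3.

[15] J. Ginibre, Phys. Lett. A **24**, 223 (1967).

[16] B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).
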